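\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\title{Universal graphs for mean payoff games\\ using the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fijalkow, Gawrychowski, and Ohlmann proved upper and lower bounds on the size of universal graphs for mean payoff games with $n$ vertices,
in terms of the largest weight $N$ and of the number $k$ of weights.
We give a shorter, self-contained proof of all four bounds.
The two lower bounds become instances of one cut-and-paste argument, which needs no normal form for universal graphs.
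The upper bound in $N$ comes from one application of the pigeonhole principle modulo a prime,
with no induction and no integrality assumption.

The same arguments give more than the original statements.
The optimal size in terms of $N$ is $\Theta(n N^{1-1/n})$, with absolute constants,
and for fixed $k$ the lower bound improves from $\Omega(n^{k-2})$ to $\Omega((n/\log n)^k)$, against an upper bound of $n^k$.
\end{abstract}

\section{Introduction}
In a mean payoff game, two players move a token forever along the edges of a finite graph with integer weights.
The first player wins if the long-run average of the weights is non-negative.

\paragraph*{Background}
These games go back to Ehrenfeucht and Mycielski~\cite{EM79} and to Gurvich, Karzanov, and Khachiyan~\cite{GKK88}.
Zwick and Paterson~\cite{ZP96} solved them in pseudopolynomial time,
and a recent preprint~\cite{OAI26} announces a quasipolynomial time algorithm.

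\paragraph*{Universal graphs}
A graph is $(n,W)$-universal if it has no negative cycle and receives a homomorphism
from every graph with at most $n$ vertices, weights in $W$, and no negative cycle.
Colcombet and Fijalkow~\cite{CF18} introduced universal graphs for parity games,
as a combinatorial counterpart of the separating automata of Boja{\'n}czyk and Czerwi{\'n}ski~\cite{BC18}.
Their size governs the running time of a whole family of algorithms.
For mean payoff games, this size was estimated by Fijalkow, Gawrychowski, and Ohlmann~\cite{FGO18}; see also~\cite{FGO20,CFGO22}.

\paragraph*{Sets containing all translates}
The upper bound in $N$ of~\cite{FGO18} rests on a small set of integers containing a translate of every $n$-element subset of an interval,
namely the integers with a zero digit in base $(nN)^{1/n}$.
The same problem had been studied in finite groups by Alon, Bukh, and Sudakov~\cite{ABS09}, whose Theorem~2.1 is a digit construction of this kind.
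Their Theorem~1.3 achieves size $72M^{1-1/n}$ in a cyclic group of order $M$.
Its proof uses a random set in one range of parameters.
In the other it uses the discrete logarithms of a hyperplane in a finite field, following Singer, together with an estimate on primes in short intervals.

Our construction is a relative of this last one: we take the discrete logarithms of an interval in a prime field, which covers all ranges at once.
Its correctness is the classical box argument of Dirichlet and Thue.
A closely related statement appears in the work of Shkredov~\cite{Shk24}, in the language of covering numbers:
the difference set of a dense subset of $\F_p$ contains a dilate of every set of size up to a constant multiple of $\log p$.

\paragraph*{Contributions}
We reprove the main results of~\cite{FGO18}, stated below as Theorems~\ref{thm:largest} and~\ref{thm:number}.
The only facts used without proof are Bertrand's postulate and the existence of primitive roots.

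\paragraph*{Section~\ref{sec:largest}: The largest weight}
\begin{itemize}
\item \emph{Upper bound $2(nN - ((nN)^{1/n}-1)^n)$.}
The original proof has two inductions, one on shortest paths and one on digits, and treats $(nN)^{1/n}$ as an integer.
We replace them with one counting step, which is valid for all $n$ and $N$ and saves a factor of order $n$ when $N$ is large.
\item \emph{Lower bound $N^{1-1/n}$.}
The original proof first turns the universal graph into a set of integers, then shows that homomorphisms are rigid on cycles of weight zero, and finally counts tuples of vertices.
We keep the idea of counting tuples and remove the first two steps, by cutting and pasting paths as in a fooling set argument.
\end{itemize}

\paragraph*{Section~\ref{sec:number}: The number of weights}
\begin{itemize}
\item \emph{Upper bound $n^k$.} This was already immediate, and we follow~\cite{FGO18}.
\item \emph{Lower bound $\Omega(n^{k-2})$.}
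The original proof builds a second family of graphs, indexed by $(k-1)$-tuples of integer compositions, which then have to be decoded and counted.
None of this is needed: the bound is $N^{1-1/n}$ again, with $k-1$ in place of $n$ and $b^{k-1}$ in place of $N$, where $b$ is proportional to the number of vertices.
\end{itemize}

Section~\ref{sec:gaps} is not needed for these two theorems.
It draws sharper lower bounds from the same argument, which to our knowledge are new.

\section{Definitions}
Intervals such as $[i,j]$, $[i,j)$, and $(i,j)$ are sets of integers.
The parameters $n$, $N$, and $k$ are positive integers, and $W$ is a finite subset of $\Z$.

\paragraph*{Graphs}
A $W$-graph $G$ has a finite non-empty set $V$ of vertices and a set $E \subseteq V \times W \times V$ of edges.
Its size is $|G| = |V|$, and it is an $(n,W)$-graph if $|G| \le n$.
Paths and cycles may repeat vertices, and the weight of a finite path is the sum of the weights of its edges.
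A homomorphism from $G$ to $G'$ is a map $\phi$ on vertices such that $(\phi(v),w,\phi(v'))$ is an edge of $G'$ whenever $(v,w,v')$ is an edge of $G$.
It sends each path to a path of the same weight.

\paragraph*{Mean payoff}
A graph satisfies mean payoff if the weights $w_0,w_1,\dots$ along every infinite path obey
$\liminf_\ell \frac1\ell \sum_{i<\ell} w_i \ge 0$.
We recall the standard characterisation.

\begin{fact}
The graphs satisfying mean payoff are those with no cycle of negative weight.
\end{fact}
\begin{proof}
Going round a negative cycle forever gives a negative average.
If there is no negative cycle, deleting a cycle from a path never increases its weight.
The weights of finite paths are then bounded from below, so the $\liminf$ is non-negative.
\end{proof}

\section{Universal graphs}

\begin{definition}
A graph $\U$ is $(n,W)$-\emph{universal} if it has no negative cycle
and every $(n,W)$-graph with no negative cycle has a homomorphism to $\U$.%
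\footnote{In~\cite{FGO18} every graph also has an initial vertex from which all vertices are reachable, and which homomorphisms ignore.
Our proofs hold under either convention.
The graphs used for the lower bounds are strongly connected.
In the universal graphs of Section~\ref{sec:largest} all vertices are reachable from the largest one,
and in that of Section~\ref{sec:number} they are reachable from $0$.}
\end{definition}

We need one lemma for upper bounds and one for lower bounds.

\subsection*{Potentials}
As in~\cite{FGO18}, a finite set $A \subseteq \Z$ defines a \emph{linear graph},
with vertex set $A$ and an edge $(x,w,x')$ whenever $w \in W$ and $x' - x \le w$.
Summing these inequalities along a cycle shows that it has no negative cycle.
The next lemma is the textbook shortest path potential.

\begin{lemma}\label{lem:potential}
Let $G$ be an $(n,W)$-graph with no negative cycle.
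There is a map $\phi : V \to \Z$, whose values are non-positive sums of at most $n-1$ elements of $W$,
such that $G$ has a homomorphism to every linear graph containing a translate of $\phi(V)$.
\end{lemma}
\begin{proof}
Let $\phi(v)$ be the least weight of a path ending in $v$, the empty path included.
Since cycles can be deleted, the minimum is attained by a path with at most $n-1$ edges.
Each edge $(v,w,v')$ gives $\phi(v') \le \phi(v) + w$, and this remains true after adding a constant to $\phi$.
\end{proof}

\subsection*{Cutting and pasting}

\begin{lemma}\label{lem:paste}
Let $r,\ell \ge 1$ with $r + 2(r-1)(\ell-1) \le n$; this holds in particular if $2r\ell \le n$.
Assume that every integer in $(-N,N)$ is a non-empty sum of at most $\ell$ elements of $W$, repetitions allowed.
Then every $(n,W)$-universal graph $\U$ has size at least $N^{1-1/r}$.
\end{lemma}
\begin{proof}
For $d \in [0,N)^{r-1}$, let $G_d$ be the graph
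\[
v_1 \ \underset{-d_1}{\overset{d_1}{\rightleftarrows}}\ v_2 \ \underset{-d_2}{\overset{d_2}{\rightleftarrows}}\ \cdots\
\underset{-d_{r-1}}{\overset{d_{r-1}}{\rightleftarrows}}\ v_r ,
\]
where each arrow is a path of the indicated weight, made of at most $\ell$ edges with weights in $W$, and having its own inner vertices.
This graph has at most $n$ vertices and all its simple cycles have weight $0$.
Fix a homomorphism from $G_d$ to $\U$, and let $f(d) = (u_1,\dots,u_r)$ be the image of $(v_1,\dots,v_r)$.

Suppose that $f(d) = f(d')$ with $d \ne d'$, say $d_i < d'_i$.
Then $\U$ contains a path of weight $d_i$ from $u_i$ to $u_{i+1}$, coming from $G_d$,
and a path of weight $-d'_i$ from $u_{i+1}$ to $u_i$, coming from $G_{d'}$.
Together they form a negative cycle, a contradiction.
So $f$ is injective, and $N^{r-1} \le |\U|^r$.
\end{proof}

\section{Parametrised by the largest weight}\label{sec:largest}
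Throughout this section $W = (-N,N)$.

\begin{theorem}\label{thm:largest}
For all $n$ and $N$, the least size of an $(n,(-N,N))$-universal graph is
\begin{itemize}
\item at most $2\left(nN - ((nN)^{1/n}-1)^n\right) \le 2n(nN)^{1-1/n}$,
\item at least $N^{1-1/n}$.
\end{itemize}
\end{theorem}
Here $(nN)^{1/n}$ is a real number, and is not rounded.

\subsection*{Upper bound}
The potential of Lemma~\ref{lem:potential} takes its values in $[-(n-1)(N-1),0]$.
This interval is therefore a universal graph, of size at most $nN$.
It is a single vertex if $n = 1$ or $N = 1$. In the other cases we prove the following.

\begin{proposition}\label{prop:upper}
For $n,N \ge 2$, some $(n,(-N,N))$-universal graph has size at most $3\,(2(n-1)N)^{1-1/n}$.
\end{proposition}

We have to move $n$ given numbers into a small fixed set by a common \emph{addition}.
The box argument of Dirichlet and Thue does this by a common \emph{multiplication} modulo a prime,
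so it is enough to take logarithms.

\begin{lemma}\label{lem:box}
Let $p$ be a prime and $L = \lfloor p^{1-1/n} \rfloor$.
For every $y \in \F_p^n$ there is a non-zero $q \in \F_p$ such that each coordinate of $qy$ is the residue of an integer in $[-L,L]$.
\end{lemma}
\begin{proof}
Since $p(L+1)^n > p^n$, the map $(s,z) \mapsto sy - z$ from $\F_p \times [0,L]^n$ to $\F_p^n$
takes the same value on two distinct pairs $(s,z)$ and $(s',z')$.
Thus $(s-s')y = z-z'$ in $\F_p^n$.
If $s = s'$, then $z = z'$ because $L < p$. Hence $q = s-s'$ is non-zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Bertrand's postulate there is a prime $p$ with $(n-1)N < p \le 2(n-1)N$.
It is odd, say $p = 2h+1$.
Let $g$ generate the multiplicative group of $\F_p$.
As $g^h = -1$, each non-zero element of $\F_p$ equals $\pm g^t$ for exactly one $t \in [0,h)$.
With $L = \lfloor p^{1-1/n} \rfloor$, define
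\[
B = \set{x \in [0,3h) : g^x = \pm a \text{ in } \F_p \text{ for some } a \in [1,L]}.
\]
Each $a$ accounts for three values of $x$, so $|B| \le 3L \le 3\,(2(n-1)N)^{1-1/n}$.

The values of a potential differ by at most $(n-1)(N-1) \le 2h$.
By Lemma~\ref{lem:potential}, the linear graph $B$ is therefore universal provided that any $x_1,\dots,x_n \in [0,2h]$ can be translated together into $B$.
Apply Lemma~\ref{lem:box} to $y = (g^{x_1},\dots,g^{x_n})$, and write $q = \pm g^t$ with $t \in [0,h)$.
Then $g^{x_i+t} = \pm q y_i$ is non-zero and is the residue of an integer in $[-L,L]$.
As $x_i + t \in [0,3h)$, we get $x_i + t \in B$ for all $i$.
\end{proof}

It remains to compare our sizes with the expression in Theorem~\ref{thm:largest}.
With $\beta = (nN)^{1/n}$ and $\rho = 1 - 1/\beta \in [0,1)$, that expression is
\[
F = 2\beta^n(1-\rho^n) = 2\beta^{n-1}(1 + \rho + \dots + \rho^{n-1}),
\]
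so $2 \le F \le 2n\beta^{n-1}$, and we may assume $n,N \ge 2$.
If $\rho^n \le 1/2$, then $F \ge nN$ and the interval is small enough.
Otherwise $F \ge (n+1)\beta^{n-1}$, and $B$ is small enough:
\[
|B| \le 3\,(2-2/n)^{1-1/n}\beta^{n-1} \le (6 - 6/n)\,\beta^{n-1} \le (n+1)\,\beta^{n-1},
\]
where the last inequality is $(n-2)(n-3) \ge 0$.

\subsection*{Lower bound}

\begin{proposition}
Every $(n,(-N,N))$-universal graph has at least $N^{1-1/n}$ vertices.
\end{proposition}
\begin{proof}
This is Lemma~\ref{lem:paste} with $\ell = 1$ and $r = n$.
\end{proof}

\section{Parametrised by the number of weights}\label{sec:number}

\begin{theorem}\label{thm:number}
Fix $k$. The least size of an $(n,W)$-universal graph is
\begin{itemize}
\item at most $n^k$, for every $n$ and every set $W$ of $k$ integers,
\item $\Omega(n^{k-2})$, for every large enough $n$ and a suitable set $W$ of $k$ integers depending on $n$.
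\end{itemize}
\end{theorem}

\subsection*{Upper bound}

\begin{proposition}
If $|W| = k$, some $(n,W)$-universal graph has size at most $n^k$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:potential}, the sums of at most $n-1$ elements of $W$ form a universal linear graph.
In such a sum, each of the $k$ weights has a multiplicity in $[0,n)$.
\end{proof}

\subsection*{Lower bound}
There is nothing to prove for $k \le 2$.

\begin{proposition}
Let $k \ge 3$, $n \ge 4k^2$, $b = \lfloor n/(2k^2) \rfloor$, and $W = \set{1,b,\dots,b^{k-2},-b^{k-1}}$.
Then every $(n,W)$-universal graph has at least $b^{k-2}$ vertices.
\end{proposition}
\begin{proof}
Let $N = b^{k-1}$.
By expansion in base $b$, each integer in $[1,N]$ is a sum of at most $(k-1)b$ positive elements of $W$.
Adding the element $-N$ gives the integers in $(-N,0]$.
So Lemma~\ref{lem:paste} applies with $\ell = kb$ and $r = k-1$, and yields $N^{1-1/(k-1)} = b^{k-2}$.
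\end{proof}

This completes the proofs of Theorems~\ref{thm:largest} and~\ref{thm:number}.

\section{Sharper lower bounds}\label{sec:gaps}

\subsection*{The largest weight}
Counting sets instead of tuples shows that Proposition~\ref{prop:upper} is optimal up to an absolute constant.

\begin{proposition}
For $n,N \ge 2$, the least size of an $(n,(-N,N))$-universal graph lies between $\frac{n}{e}(N-1)^{1-1/n}$ and $6nN^{1-1/n}$.
\end{proposition}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:upper}.
For the lower bound, take the injection $f$ from the proof of Lemma~\ref{lem:paste}, with $\ell = 1$ and $r = n$, and restrict it to $d \in [1,N)^{n-1}$.
If $f(d) = (u_1,\dots,u_n)$ and $i < j$, then $\U$ has a negative path from $u_j$ to $u_i$.
As $\U$ has no negative cycle, $u_i \ne u_j$ and there is no negative path from $u_i$ to $u_j$.
So the set $\set{u_1,\dots,u_n}$ has $n$ elements and determines their order. Hence
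\[
(N-1)^{n-1} \le \binom{|\U|}{n} \le \left( \frac{e\,|\U|}{n} \right)^n. \qedhere
\]
\end{proof}

\subsection*{The number of weights}
We gain one more digit by letting the negative weight control the residue modulo $b$.

\begin{proposition}
Fix $k \ge 2$. For $n$ large enough there is a set $W$ of $k$ integers such that every $(n,W)$-universal graph has $\Omega((n/\log n)^k)$ vertices.
\end{proposition}
\begin{proof}
Let $r = \lceil \log_2 n \rceil$ and $b = \lfloor n/(2r(k+4)) \rfloor$, with $n$ large enough that $b \ge 2$.
Let $c = b^{k-1}+1$, $W = \set{b,b^2,\dots,b^{k-1},-c}$, and $N = b^k$.

Given $d \in (-N,N)$, choose $a \in [b,2b)$ with $a \equiv -d \pmod b$.
Then $d + ac$ is a multiple of $b$, and $0 < d + ac < 4b^k$.
It is therefore a sum of fewer than $4b$ copies of $b^{k-1}$ and fewer than $b$ copies of each of the other $k-2$ positive weights.
Adding $a$ copies of $-c$ writes $d$ as a non-empty sum of at most $\ell = (k+4)b$ elements of $W$.
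Lemma~\ref{lem:paste} gives the lower bound $b^{k(1-1/r)}$, which is at least $(b/2)^k$ because $b \le 2^r$.
\end{proof}

\section*{Conclusions}
Besides shortest path potentials, the bounds of Fijalkow, Gawrychowski, and Ohlmann need only two counting arguments.
In the first a collision would create a negative cycle, and in the second a collision provides the translation we are looking for.

Our results concern sizes. For an implementation the digit construction of~\cite{FGO18} remains more convenient,
since its elements can be listed without computing discrete logarithms.
One question about sizes is left open: for fixed $k$, can the logarithmic factor between $(n/\log n)^k$ and $n^k$ be removed?

\end{document}
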